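\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
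\newcommand{\Gout}{\Gamma_{\mathrm{out}}}

\begin{document}

\title{Optimal estimation of Gibbs pair interactions via score matching with derivative constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rates for estimating the pair potential of a Gibbs point process on $\R^d$, and the associated force, from one configuration observed in a window of volume $n$. The potential may be attractive, may have a hard or singular core, and may have infinite range. If it has $s$ derivatives decaying like $|u|^{-\alpha}$, the squared $L^2$ error outside the core is of order $n^{-2s/(2s+d)}+n^{-1+d/(2\alpha)}$ for the potential and $n^{-2(s-1)/(2s+d)}+n^{-1+d/(2\alpha)}$ for the force, with a logarithmic factor exactly when the two exponents agree. This holds for every $\alpha>d$ if all particles are observed, and for $\alpha\geq 3d/2$ if the window is cut out of an infinite system. The rates are attained by convex empirical risk minimization with derivative constraints or penalties. They hold at every temperature and activity, with no assumption of mixing, ergodicity or uniqueness of the Gibbs state.
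\end{abstract}

\section{Introduction}

Pairwise Gibbs point processes are the basic model for particles at equilibrium and for spatial patterns showing attraction or repulsion, see \cite{Ruelle69}. In a cube $W\subset\R^d$ of volume $n$, such a process is a random finite set $X$ whose density with respect to the unit Poisson process is proportional to
\begin{equation}\label{eq:gibbs}
z^{\#X}\exp\Big(-\sum_{\{x,y\}\subset X}\phi(x-y)\Big).
\end{equation}
Here $z>0$ is the activity and $\phi$ is the pair potential, in which the temperature is absorbed. The typical example is the Lennard-Jones potential $a|u|^{-12}-b|u|^{-6}$ in dimension $3$. We consider the problem of recovering $\phi$ and the force $-\nabla\phi$ from a single realization, without a parametric model. There are three obstacles:
\begin{itemize}
\item The normalizing constant of \eqref{eq:gibbs} is intractable, and so is the relation between $\phi$ and the correlation functions.
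\item The particles are dependent. Outside the gas phase, one cannot rely on decay of correlations or on uniqueness of the infinite-volume state.
\item When the range is infinite, each particle interacts with all the others, including those outside the window if the system extends beyond it.
\end{itemize}

The parametric problem is well understood. The pseudo-likelihood estimator of \cite{Besag} is asymptotically normal regardless of phase transitions \cite{JK}, also for some potentials of infinite range \cite{CL}, and the maximum likelihood estimator is consistent \cite{DL}. Much less is known in the nonparametric case. Henderson's theorem \cite{Henderson,FHJ} shows that the intensity and the pair correlation function determine $\phi$, but gives no rate. Estimators have been proposed since the work of Diggle, Gates and Stibbard \cite{DGS}, which rests on the Percus--Yevick approximation; see also the Bayesian method of \cite{HP}. The closest theoretical work is that of Morsli \cite{Morsli}, who proves convergence of a kernel estimator for stationary isotropic processes with finite range. To our knowledge, no minimax rate has been established in this model, and no nonparametric rate of convergence is available for infinite range. \medbreak

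Our starting point is a recent result of Bonis, Pham Ngoc and Tran \cite{BPT} on independent samples. The score matching loss of \cite{Hyv05} involves the derivative of the candidate, while its curvature only controls an $L^2$ norm. They show that derivative constraints, a penalty on the derivative of top order and the Gagliardo--Nirenberg inequality close this gap, and that empirical risk minimization then attains the squared error $n^{-2(s-1)/(2s+d)}$. In \eqref{eq:gibbs}, the score with respect to the position of one particle is the total force exerted on it, which is linear in $\nabla\phi$. The corresponding integration by parts was used for parametric models by Baddeley and Dereudre \cite{BD}. In Section~\ref{sec:force} we apply the method of \cite{BPT} to this score, with a penalty that increases with the distance. In Section~\ref{sec:potential} we replace the displacement of a particle by the insertion of a particle. This gives a convex loss for $\phi$ itself, for which derivative constraints alone suffice. \medbreak

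To describe the results, suppose that $\phi$ has $s$ derivatives of size $O(|u|^{-\alpha})$ outside its core, with $\alpha>d$. Let $D=d$ in general and $D=1$ if $\phi$ is known to be isotropic. For $j\in\{0,1\}$ and $s>2j+D/2$, we estimate $\nabla^j\phi$ with a squared $L^2$ error of order
\begin{equation}\label{eq:rates}
\eps_j^2\asymp
\begin{cases}
n^{-\frac{2(s-j)}{2s+D}}&\text{if }\alpha>\alpha_j,\\
n^{-\frac{2(s-j)}{2s+D}}\log n&\text{if }\alpha=\alpha_j,\\
n^{-1+\frac{d}{2\alpha}}&\text{if }\alpha<\alpha_j,
\end{cases}
\qquad \alpha_j=\frac{d(2s+D)}{2(D+2j)},
\end{equation}
see Theorems~\ref{thm:force} and~\ref{thm:potential}. Unobserved particles add a term $n^{2-2\alpha/d}$, which is negligible for $\alpha\geq3d/2$ and thus for Lennard-Jones tails. Theorem~\ref{thm:lower} gives matching lower bounds in all three regimes for the general class, and in the first regime for the isotropic class.

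The chaining argument of \cite{BPT} needs independent observations. We replace it by exact second moment identities, which hold in every phase. The main difficulty is then to show that the empirical loss is strongly convex although no law of large numbers is available. We prove that, given suitable auxiliary variables, a positive fraction of the window consists of exactly independent cells. These variables are the bonds of Edwards and Sokal \cite{ES}. The idea of conditioning a strongly dependent system into a weakly dependent one was used for Ising models in \cite{DDDK}. \medbreak

Section~\ref{sec:notation} fixes the notation. Sections~\ref{sec:force} and~\ref{sec:potential} treat the force and the potential. The proofs of strong convexity and of the lower bounds are longer and are given in Section~\ref{sec:proofs}.

\section{Notation}\label{sec:notation}

We write $|\cdot|$ for the Euclidean norm of vectors and tensors, $\br u=1+|u|$, and $B(u,r)$ for the closed ball. The Hilbert--Schmidt norm of an operator is $\|\cdot\|_\HS$. The window is $W=[-L,L]^d$, its volume is $n=(2L)^d$, and $tW$ is its dilation by $t$.

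We fix an integer $s\geq1$ and real numbers $\alpha>d$, $M\geq1$ and $0<r_0<r_1$. We set
\[
\delta=(r_1-r_0)/4,\qquad \Omega=\{u\in\R^d:|u|>r_1\}.
\]
The positive constants $c,C$ depend only on these parameters, on $d$ and on fixed cutoff functions. Any further dependence is shown by a subscript. The volume $n$ is always assumed to be larger than such a constant.

A function $F\geq0$ on $\R^d$ is \emph{moderate} if $F(x)\leq CF(x')$ whenever $|x-x'|\leq1$. A configuration is a locally finite set $\zeta\subset\R^d$, and $\zeta\cup x$, $\zeta\setminus x$ are obtained by adding or removing the particle $x$. The crowding of $\zeta$ at $x$ is
\[
\Gamma(x,\zeta)=1+\sum_{y\in\zeta}\br{x-y}^{-\alpha}.
\]
It is moderate in $x$ and at most doubles when a particle is added. For every unit cube $Q$ and every $F\geq0$,
\begin{equation}\label{eq:cube}
\sum_{x\in\zeta\cap Q}F(x)\leq C\,\inf_Q\Gamma(\cdot,\zeta)\,\sup_QF .
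\end{equation}
In particular, $\sum_{x\in\zeta}F(x)\leq C\int\Gamma(x,\zeta)F(x)\,dx$ if $F$ is moderate.

\section{Estimation of the force}\label{sec:force}
\subsection{Setting}

Our smoothness class is
\[
\cF=\Big\{\psi\in W^{s,\infty}(\{|u|>r_0\})\ \Big|\ |\nabla^i\psi(u)|\leq M\br u^{-\alpha}\text{ a.e. for }0\leq i\leq s\Big\}.
\]
In the \emph{general case} we put $D=d$. In the \emph{isotropic case} we keep only the radial functions in $\cF$ and put $D=1$.

\begin{hyp}\label{hyp:main}
The potential $\phi:\R^d\to(-\infty,+\infty]$ is even and measurable, $\phi(u)\geq-M\br u^{-\alpha}$ for all $u$, and the restriction of $\phi$ to $\{|u|>r_0\}$ belongs to $\cF$. The activity $z$ lies in $[1/M,M]$. We observe $X=\omega\cap W$, where $\omega$ is a random configuration in $\R^d$ such that
\begin{itemize}
\item given $\omega\setminus W$, the density of $X$ with respect to the unit Poisson process on $W$ is proportional to \eqref{eq:gibbs} multiplied by $\exp(-\sum_{x\in X}\sum_{y\in\omega\setminus W}\phi(x-y))$;
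\item for every $k\geq1$, the $k$-point correlation function of $\omega$ is at most $M^k$.
\end{itemize}
\end{hyp}

\begin{remark}
The last condition is Ruelle's bound, and it is not a smallness condition. For a superstable potential with the above decay and any activity, it holds with some $M$ independent of $W$, both for the model \eqref{eq:gibbs} and for every tempered Gibbs measure on $\R^d$ \cite{Ruelle70}. This includes the Lennard-Jones potential at every temperature. No regularity is required in the core $B(0,r_0)$.
\end{remark}

Assumption~\ref{hyp:main} is in force in all our upper bounds. We denote by $\cP_{\rm free}$ the set of models satisfying it with $\omega\subset W$, and by $\cP_{\rm stat}$ the set of those for which $\omega$ is a stationary Gibbs process on $\R^d$. We put $\beta_n=0$ for models in $\cP_{\rm free}$ and $\beta_n=n^{2-2\alpha/d}$ for all others.

The signal-to-noise ratio at displacement $u$ is $\nu(u)=\sqrt n\br u^{-\alpha}$. It is smaller than $1$ beyond the radius $R=n^{1/(2\alpha)}$. For $j\in\{0,1\}$, let
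\[
e_j=\begin{cases}\nu^{\frac{2(D+2j)}{2s+D}}&\text{where }\nu\geq1,\\ \nu&\text{where }\nu<1,\end{cases}
\qquad N_j=\int_{\R^d}e_j,\qquad \eps_j^2=\frac{N_j}{n}.
\]
These functions are moderate and $e_0\leq e_1$. Integration in polar coordinates gives \eqref{eq:rates}. We also define
\[
\Sigma_j(x,\zeta)=\int e_j(u)\,\Gamma(x-u,\zeta)^2\,du\ \geq N_j,
\]
and we omit $\zeta$ from $\Gamma$ and $\Sigma_j$ when $\zeta=\omega$. Expanding the product $\prod_{y\in\omega}(1+(e^{b(y)}-1))$ and using Ruelle's bound, we get
\begin{equation}\label{eq:laplace}
\E\exp\Big(\sum_{y\in\omega}b(y)\Big)\leq\exp\Big(M\int(e^b-1)\Big)\qquad\text{for all }b\geq0 .
\end{equation}
Together with Minkowski's inequality, this gives for all $x$, $t\geq0$ and $p\geq1$,
\begin{equation}\label{eq:moments}
\E\big[e^{t\Gamma(x)}\big]\leq C_t,\qquad \E\big[\Sigma_j(x)^p\big]^{1/p}\leq C_pN_j .
\end{equation}

\subsection{Score function estimator}

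The energy and the score of a particle at $x$ in the configuration $\zeta$ are
\[
U(x,\zeta)=-\log z+\sum_{y\in\zeta}\phi(x-y),\qquad \rho(x,\zeta)=-\nabla_xU(x,\zeta).
\]
To stay away from the cores and from the boundary, we weight the loss as in \cite{Hyv07}. Fix a smooth radial $\chi:\R^d\to[0,1]$ which vanishes on $B(0,r_0+3\delta)$ and equals $1$ on $\Omega$. Let $\kappa(x)=\kappa_0(x/L)\in[0,1]$ be smooth, equal to $1$ on $\frac12W$ and supported in $\frac34W$. Set $\pi(x,\zeta)=\prod_{y\in\zeta}\chi(x-y)$.

We introduce the function spaces for both values of $j$; the case $j=0$ is used in Section~\ref{sec:potential}. Let $p_j=e_j/\nu^2$ and
\[
\pen_j(G)=\int p_j(u)\sum_{i=0}^{s-j}|\nabla^iG(u)|^2\,du .
\]
Where $\nu\geq1$, we have $p_j=h^{2(s-j)}$ with the local bandwidth $h=\nu^{-2/(2s+D)}$. For $j=1$, this is the relation between penalty and bandwidth used in \cite{BPT}. Where $\nu<1$, we have $p_j=1/\nu>1$.

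Let $\cH_j$ be the Hilbert space of pairs $H=(t,G)$ such that $G$ vanishes on $B(0,r_0+3\delta)$ and
\[
\|H\|_j^2=t^2/N_0+\|G\|_{L^2(\R^d)}^2+\pen_j(G)<\infty .
\]
For $j=0$, $t$ is real and $G$ is scalar. For $j=1$, $t=0$ and $G$ is a vector field. We identify $(0,G)$ with $G$. In the isotropic case, we require $G(u)=g(|u|)$ if $j=0$ and $G(u)=g(|u|)u/|u|$ if $j=1$. Pairs with $G$ smooth and compactly supported are dense, and we fix an orthonormal basis $\mathcal B_j$ made of such pairs. For $x\in\frac34W$, define
\[
T_H(x,\zeta)=t\,\pi(x,\zeta)+\sum_{y\in\zeta\cap W}G(x-y)\,\pi(x,\zeta\setminus y).
\]
This quantity depends only on $\zeta\cap W$, and vanishes if $x$ is within distance $r_0+3\delta$ of $\zeta$. If $G=\chi g$, it equals $\pi(x,\zeta)\big(t+\sum_{y\in\zeta\cap W}g(x-y)\big)$. For $y\in W$,
\begin{equation}\label{eq:add}
T_H(x,\zeta\cup y)=\chi(x-y)T_H(x,\zeta)+\pi(x,\zeta)G(x-y).
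\end{equation}
In sums over particles $x$, the functions $T_H,\pi,U,\rho$ are evaluated at $(x,\omega\setminus x)$. In integrals over $x$, they are evaluated at $(x,\omega)$.

Our estimator of the force is
\begin{equation}\label{eq:fhat}
\hat f=\argmin_{G\in\cH_1}\Big\{\frac1n\sum_{x\in X}\Big(\kappa|T_G|^2+2\dv_x(\kappa\pi T_G)\Big)+\pen_1(G)\Big\}.
\end{equation}
For $s>2+D/2$, Lemma~\ref{lem:interp} below shows that the sum involves finitely many continuous linear forms in $G$. Hence $\hat f$ exists, is unique, and is given by a finite linear system. It requires no knowledge of $z$ or $M$.

\begin{theorem}\label{thm:force}
Suppose that Assumption~\ref{hyp:main} holds and $s>2+D/2$. For every $\eta>0$ and $n\geq C_\eta$, with probability at least $1-\eta$,
\[
\|\hat f+\nabla\phi\|_{L^2(\Omega)}^2\leq C_\eta(\eps_1^2+\beta_n).
\]
\end{theorem}

For $D=d$ and large $\alpha$, this is the rate obtained in \cite{BPT} from $n$ independent observations. For slower tails, the error comes from the roughly $R^d$ unit cubes on which $\phi$ is barely detectable.

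\begin{proof}
Let $f=-\chi\nabla\phi$, $H=\hat f-f$ and $\Gout(x)=\sum_{y\in\omega\setminus W}\br{x-y}^{-\alpha}$. On the support of $\kappa$ we have $|T_f-\pi\rho|\leq M\Gout$. Introduce the random linear form
\[
\cD_1(G)=\sum_{x\in X}\Big(\dv_x(\kappa\pi T_G)+\rho\cdot\kappa\pi T_G\Big).
\]
Comparing the values of the criterion \eqref{eq:fhat} at $\hat f$ and at $f$ gives
\[
\frac1n\sum_{x\in X}\kappa|T_H|^2+\pen_1(\hat f)\leq\pen_1(f)-\frac2n\cD_1(H)+\frac{2M}n\sum_{x\in X}\kappa\Gout|T_H| .
\]
We use Young's inequality and $\pen_1(H)\leq2\pen_1(\hat f)+2\pen_1(f)$ to get
\[
\frac1n\sum_{x\in X}\kappa|T_H|^2+\pen_1(H)\leq C\Big(\pen_1(f)+\frac{\|\cD_1\|}n\|H\|_1+\frac1n\sum_{x\in X}\kappa\Gout^2\Big),
\]
where $\|\cD_1\|$ is the dual norm. By Proposition~\ref{prop:coercive}, the left-hand side is at least $\|H\|_1^2/C_\eta$ with probability $1-\eta/2$. On this event,
\[
\|H\|_1^2\leq C_\eta\Big(\pen_1(f)+\frac{\|\cD_1\|^2}{n^2}+\frac1n\sum_{x\in X}\kappa\Gout^2\Big).
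\]
The bracket has expectation at most $C(\eps_1^2+\beta_n)$ by Propositions~\ref{prop:bias} and~\ref{prop:var1}. Markov's inequality concludes, since $f=-\nabla\phi$ on $\Omega$.
\end{proof}

\subsection{Bias}

We neither truncate nor smooth the target. Without decay of correlations, the error made in doing so would add up coherently over the particles and be controlled only by its $L^1$ norm. Since the target belongs to $\cH_j$, the bias comes from the penalty and from the unobserved particles alone.

\begin{proposition}\label{prop:bias}
For $j\in\{0,1\}$, $\psi\in\cF$ and $t\geq0$,
\[
\pen_j(\chi\nabla^j\psi)\leq C\eps_j^2,\qquad \E\Big[\frac1n\sum_{x\in X}\kappa(x)e^{t\Gamma(x)}\Gout(x)^2\Big]\leq C_t\beta_n .
\]
\end{proposition}

\begin{proof}
The penalty is at most $C\int p_j\br u^{-2\alpha}du=CN_j/n$. For the second bound, $\Gout=0$ on $\cP_{\rm free}$. Otherwise, let $Q$ be a unit cube meeting $\frac34W$, with center $m$. By \eqref{eq:cube},
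\[
\sup_Q\Gout\leq C\int_{|y-m|\geq L/8}\br{m-y}^{-\alpha}\Gamma(y)\,dy .
\]
By \eqref{eq:moments}, the right-hand side has $L^4$ norm at most $CL^{d-\alpha}$. By \eqref{eq:cube} and the Cauchy--Schwarz inequality, the particles of $Q$ contribute at most $C_tL^{2(d-\alpha)}$ to the expected sum. At most $Cn$ cubes are needed to cover $\frac34W$.
\end{proof}

\subsection{Variance}

The following local Gagliardo--Nirenberg inequality lets the penalty absorb the derivatives that appear in the loss.

\begin{lemma}\label{lem:interp}
Let $0\leq i\leq j\leq1$ and $s>2j+D/2$. For $G\in\cH_j$ and $u\in\R^d$,
\begin{equation}\label{eq:GN}
|\nabla^iG(u)|^2\leq Ce_i(u)\int_{B(u,1)}\Big(|G|^2+p_j\sum_{l\leq s-j}|\nabla^lG|^2\Big).
\end{equation}
Moreover, let $\zeta$ be a finite configuration and $(b_y)_{y\in\zeta}$ vectors of a Hilbert space with $\|b_y\|\leq F(y)$, where $F$ is moderate. For every $x$ and either choice of sign,
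\begin{equation}\label{eq:sampling}
\Big\|G\mapsto\sum_{y\in\zeta}b_y\otimes\nabla^iG(\pm(x-y))\Big\|_\HS^2\leq C\int e_i(x-y)\Gamma(y,\zeta)^2F(y)^2\,dy .
\end{equation}
In particular, for every configuration $\zeta$,
\begin{equation}\label{eq:tau}
\sum_{H\in\mathcal B_j}|T_H(x,\zeta)|^2\leq C\,\Sigma_0(x,\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $D=d$. As $s-j>i+d/2$, Sobolev's inequality rescaled to $B(u,h)$ gives, for $0<h\leq1$,
\[
|\nabla^iG(u)|^2\leq Ch^{-d-2i}\int_{B(u,h)}\big(|G|^2+h^{2(s-j)}|\nabla^{s-j}G|^2\big).
\]
If $\nu(u)\geq1$, take $h=\nu(u)^{-2/(2s+d)}$. Otherwise, take $h=1$ and note that $e_i(u)p_j(u)=1$. Since $p_j$ is moderate, \eqref{eq:GN} follows.

In the isotropic case we may assume $|u|>r_0$. The ball $B(u,1)$ contains a sector $\{r\theta:|u|\leq r\leq|u|+\frac12,\ \theta\in\Theta\}$, where $\Theta$ has spherical measure at least $c|u|^{1-d}$. In polar coordinates, the integral in \eqref{eq:GN} therefore dominates the corresponding integral for the profile $g$ over $[|u|,|u|+\frac12]$. We apply the one-dimensional inequality to $g$, and use $|\nabla G|\leq C(|g|+|g'|)$ and $e_0\leq e_1$.

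For \eqref{eq:sampling}, consider first real numbers $b_y$ and one component of $\nabla^iG$. Group the particles according to the cubes $Q_m=m+[0,1)^d$, $m\in\Z^d$, and apply \eqref{eq:GN}. The enlarged cubes have bounded overlap, so by the Cauchy--Schwarz inequality the linear form has squared norm at most
\[
C\sum_me_i(x-m)\Big(\sum_{y\in\zeta\cap Q_m}|b_y|\Big)^2 .
\]
For vectors $b_y$, we sum this bound over their coordinates. By Minkowski's inequality it remains true with $\|b_y\|$ in place of $|b_y|$, and \eqref{eq:cube} gives \eqref{eq:sampling}. Finally, \eqref{eq:tau} is the case $i=0$, $F=1$, the intercept $t$ contributing at most $N_0$.
\end{proof}

\begin{proposition}\label{prop:var1}
If $s>2+D/2$, then $\E\|\cD_1\|^2\leq CnN_1$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} we compute the second moment for one $G\in\mathcal B_1$. Condition on $\omega\setminus W$ and on $\#X$, and label the particles $x_1,x_2,\dots$ in random order. Let $V_a$ and $\rho_a$ be the values of $\kappa\pi T_G$ and $\rho$ at $x_a$, regarded as functions of all the positions, and let $\nabla_a$ denote differentiation in $x_a$. The field $V_a$ is smooth. On its support, $x_a$ stays away from $\partial W$ and from the cores of the other particles. There $\rho_a$ is $C^1$, because $s\geq3$, and it is the logarithmic gradient in $x_a$ of the conditional density. Thus
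\begin{equation}\label{eq:ibp}
\E[\dv_aZ+\rho_a\cdot Z]=0
\end{equation}
for every $C^1$ field $Z$ supported in the support of $V_a$. Taking $Z=\cD_1(G)V_a$ and summing over $a$, we find that $\E[\cD_1(G)^2]$ equals
\[
-\E\sum_{a,b}\Big[(V_a\cdot\nabla_a)\dv_bV_b+\rho_b\cdot(V_a\cdot\nabla_a)V_b+V_b\cdot(V_a\cdot\nabla_a)\rho_b\Big].
\]
We now apply \eqref{eq:ibp} at the index $b$ to $Z=(V_a\cdot\nabla_a)V_b$. This yields the classical identity
\[
\E[\cD_1(G)^2]=\E\sum_{a,b}\Big[\tr(\nabla_bV_a\,\nabla_aV_b)-V_b\cdot(V_a\cdot\nabla_a)\rho_b\Big].
\]
On the support of $V_b$ we have $|\nabla_a\rho_b|\leq M\br{x_a-x_b}^{-\alpha}$ for $a\neq b$, and $|\nabla_b\rho_b|\leq M\Gamma(x_b)$. Therefore
\begin{equation}\label{eq:second}
\E[\cD_1(G)^2]\leq C\,\E\sum_a\Big(\Gamma(x_a)|V_a|^2+\sum_b|\nabla_bV_a|^2\Big),
\end{equation}
and the same bound holds without conditioning. \medbreak

\noindent\textbf{Step 2:} we sum over the basis. Write $V_a=\sum_{b\neq a}w_{ab}G(x_a-x_b)$, where the $w_{ab}\in[0,1]$ are products of cutoffs. We have $|\nabla_aw_{ab}|\leq C\Gamma(x_a)$, and $|\nabla_{b'}w_{ab}|\leq C\,1_{|x_a-x_{b'}|\leq r_1}$ for $b'\neq a$. Lemma~\ref{lem:interp} gives
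\begin{gather*}
\sum_{G\in\mathcal B_1}|V_a|^2\leq C\Sigma_0(x_a),\qquad
\sum_{G\in\mathcal B_1}|\nabla_aV_a|^2\leq C\Sigma_1(x_a)+C\Gamma(x_a)^2\Sigma_0(x_a),\\
\sum_{G\in\mathcal B_1}|\nabla_bV_a|^2\leq Ce_1(x_a-x_b)+C\,1_{|x_a-x_b|\leq r_1}\Sigma_0(x_a)\qquad(b\neq a).
\end{gather*}
Inserting these bounds in \eqref{eq:second} and using \eqref{eq:cube} and \eqref{eq:moments}, we obtain
\[
\E\|\cD_1\|^2\leq C\,\E\sum_{x\in X}\Gamma(x)^2\Sigma_1(x)\leq C\int_{2W}\E[\Gamma(x)^3\Sigma_1(x)]\,dx\leq CnN_1 .\qedhere
\]
\end{proof}

\subsection{Curvature of the loss}

It remains to show that the total force on the particles determines the pair force in a stable way.

\begin{proposition}\label{prop:coercive}
Let $j\in\{0,1\}$ and $s>2j+D/2$. There is a constant $K$ such that, for every $\eta>0$ and $n\geq C_\eta$, the following holds with probability at least $1-\eta$: for all $H=(t,G)\in\cH_j$,
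\[
\|H\|_j^2\leq C_\eta\Big(\frac1n\sum_{x\in X\cap\frac12W,\ \Gamma(x)\leq K}|T_H|^2+\pen_j(G)\Big).
\]
\end{proposition}

The proof rests on two lemmas. Let $r_2=r_1+\delta$. We call \emph{sites} the points $k\in3r_2\Z^d\cap\frac14W$, and \emph{cells} the balls $B_k=B(k,\delta)$. Let
\[
\mathcal A=\{u:r_0+3\delta\leq|u|\leq R\},
\]
and note that $R=o(L)$. The first lemma shows that every displacement in $\mathcal A$ occurs many times between an empty cell and an isolated particle.

\begin{lemma}\label{lem:pattern}
There is a constant $K_0$ with the following property. Let $u\in\mathcal A$ and $O_k=B(k,r_2)\cup B(k+u,r_2)$. With probability at least $1-2e^{-cn}$, there are at least $cn$ sites $k$, with pairwise disjoint sets $O_k$, such that $\Gamma\leq K_0$ on $O_k$ and $\omega\cap O_k$ consists of a single particle $x_k\in B(k+u,\delta/2)$.
\end{lemma}

The second lemma makes a fixed fraction of these cells independent.

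\begin{lemma}\label{lem:decouple}
On an extension of the probability space, there are a $\sigma$-field $\cG$ and a set of sites $I$ such that $I$ and $\zeta=\omega\setminus\bigcup_{k\in I}B_k$ are $\cG$-measurable and the following holds.
\begin{itemize}
\item[(a)] Given $\cG$, the configurations $\omega\cap B_k$, $k\in I$, are independent and have at most one particle. Each is empty with probability at least $c$, and has a particle in $dy$ with probability at least $c\,dy$ on $B_k$.
\item[(b)] For each $u\in\mathcal A$, with probability at least $1-C/n$, at least $cn$ of the sites given by Lemma~\ref{lem:pattern} satisfy $k\in I$ and $x_k\in\zeta$.
\end{itemize}
\end{lemma}

\section{Estimation of the potential}\label{sec:potential}
\subsection{Setting}

We keep Assumption~\ref{hyp:main}. Moving a particle reveals $\nabla\phi$, whereas inserting one reveals $\phi$. The integration by parts formula for insertion is the Georgii--Nguyen--Zessin identity \cite{NZ}: for measurable $F\geq0$,
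\begin{equation}\label{eq:GNZ}
\E\sum_{x\in X}F(x,\omega\setminus x)=\E\int_WF(x,\omega)e^{-U(x,\omega)}\,dx .
\end{equation}
It follows from the form of the conditional density of $X$ and from Mecke's formula for the Poisson process.

\subsection{Potential estimator}

For $|\theta|\leq\log M$ and $\psi\in\cF$, let $U_{\theta,\psi}(x,\zeta)=\theta+\sum_{y\in\zeta\cap W}\psi(x-y)$. This is well defined wherever $\pi>0$. We set
\begin{equation}\label{eq:phihat}
(\hat\theta,\hat\phi)\in\argmin_{|\theta|\leq\log M,\ \psi\in\cF}\Big\{\frac1n\sum_{x\in X}\kappa\pi\,e^{U_{\theta,\psi}}-\frac1n\int_W\kappa\pi\,U_{\theta,\psi}\,dx\Big\}.
\end{equation}
The weights $e^{U}$ go back to \cite{SG}, and the loss is a continuum analogue of interaction screening \cite{VMLC}. The criterion is convex and continuous on a convex set which is compact for uniform convergence, so a measurable minimizer exists. There is no penalty or bandwidth to choose.

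\begin{theorem}\label{thm:potential}
Suppose that Assumption~\ref{hyp:main} holds and $s>D/2$. For every $\eta>0$ and $n\geq C_\eta$, with probability at least $1-\eta$,
\[
\|\hat\phi-\phi\|_{L^2(\Omega)}^2\leq C_\eta(\eps_0^2+\beta_n).
\]
\end{theorem}

\begin{proof}
Let $U_\star=U_{-\log z,\phi}$, $\Delta=U_{\hat\theta,\hat\phi}-U_\star$ and
\[
H=(t,G)=\big(\hat\theta+\log z,\ \chi(\hat\phi-\phi)\big).
\]
Then $T_H=\pi\Delta$. By Proposition~\ref{prop:bias}, the derivative constraints imply $\pen_0(G)\leq C\eps_0^2$. Define a random linear form on $\cH_0$ by
\[
\cD_0(H)=\sum_{x\in X}\kappa e^UT_H-\int_W\kappa T_H\,dx ,
\]
where a term is zero if $T_H$ vanishes. Comparing the values of the criterion \eqref{eq:phihat} at the estimator and at the truth gives
\[
\sum_{x\in X}\kappa\pi e^{U_\star}(e^\Delta-1-\Delta)\leq-\cD_0(H)+\sum_{x\in X}\kappa(e^U-e^{U_\star})T_H .
\]
Where $\kappa\pi>0$, we have $|U|+|U_\star|+|\Delta|\leq C\Gamma$ and $|U-U_\star|\leq M\Gout$. Since $e^\Delta-1-\Delta\geq\frac12\Delta^2e^{-|\Delta|}$ and $\pi\geq\pi^2$, the left-hand side is at least $\sum\kappa e^{-C_0\Gamma}T_H^2$ for a constant $C_0$. Young's inequality yields
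\[
\frac1{2n}\sum_{x\in X}\kappa e^{-C_0\Gamma}T_H^2\leq\frac{\|\cD_0\|}n\|H\|_0+\frac1n\sum_{x\in X}\kappa e^{C\Gamma}\Gout^2 .
\]
On the event of Proposition~\ref{prop:coercive}, we deduce that
\[
\|H\|_0^2\leq C_\eta\Big(\eps_0^2+\frac{\|\cD_0\|^2}{n^2}+\frac1n\sum_{x\in X}\kappa e^{C\Gamma}\Gout^2\Big).
\]
The result follows from Propositions~\ref{prop:bias} and~\ref{prop:var0} and Markov's inequality.
\end{proof}

\subsection{Variance term}

\begin{proposition}\label{prop:var0}
If $s>D/2$, then $\E\|\cD_0\|^2\leq CnN_0$.
\end{proposition}

\begin{proof}
Fix $H\in\mathcal B_0$. For $x,y\in W$, write $V_x=\kappa(x)T_H(x,\omega)$ and $V_x^y=\kappa(x)T_H(x,\omega\cup y)$. We expand $\cD_0(H)^2$, all terms being integrable by \eqref{eq:moments}, and apply \eqref{eq:GNZ}. In the square of the sum, the diagonal contributes $\E\int e^UV_x^2\,dx$. Two applications of \eqref{eq:GNZ} show that the off-diagonal part contributes $\E\iint e^{\phi(x-y)}V_x^yV_y^x$, because $U(x,\omega\cup y)-U(x,\omega)=\phi(x-y)$. The cross term is $-2\E\iint V_xV_y^x$. We arrive at a form of the covariance formula of \cite{CR}:
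\begin{multline*}
\E[\cD_0(H)^2]=\E\int_We^UV_x^2\,dx\\
+\E\iint_{W^2}\Big[(V_x^y-V_x)(V_y^x-V_y)+(e^{\phi(x-y)}-1)V_x^yV_y^x\Big]dx\,dy .
\end{multline*}
Now $e^U\leq e^{C\Gamma(x)}$ if $V_x\neq0$, and $|e^{\phi(x-y)}-1|\leq C\br{x-y}^{-\alpha}$ if $V_x^y\neq0$. By \eqref{eq:add} and Lemma~\ref{lem:interp},
\begin{gather*}
\sum_{H\in\mathcal B_0}\big(V_x^2+(V_x^y)^2\big)\leq C\Sigma_0(x),\\
\sum_{H\in\mathcal B_0}(V_x^y-V_x)^2\leq Ce_0(x-y)+C\,1_{|x-y|\leq r_1}\Sigma_0(x).
\end{gather*}
We bound each product by the sum of the squares of its factors, sum over the basis and integrate in $y$. This gives $\E\|\cD_0\|^2\leq C\int_W\E[e^{C\Gamma(x)}\Sigma_0(x)]\,dx$, which is at most $CnN_0$ by \eqref{eq:moments}.
\end{proof}

\subsection{Consequences for the minimax rates}

\begin{theorem}\label{thm:lower}
Let $j\in\{0,1\}$. Take $\cP=\cP_{\rm free}$ and $\alpha>d$, or $\cP=\cP_{\rm stat}$ and $\alpha\geq3d/2$. In the isotropic case, assume also that $\alpha>\alpha_j$. Then every estimator $\hat g$ based on $X$ satisfies
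\[
\sup_{P\in\cP}P\Big(\|\hat g-\nabla^j\phi\|^2_{L^2(\Omega)}\geq c\,\eps_j^2\Big)\geq\frac18 .
\]
\end{theorem}

For $\alpha\geq3d/2$ we have $\beta_n\leq1/n\leq\eps_j^2$. The three theorems therefore combine as follows.

\begin{corollary}
In the setting of Theorem~\ref{thm:lower}, let $s>2j+D/2$. The minimax rate in probability for the squared $L^2(\Omega)$ error on $\nabla^j\phi$ is given by \eqref{eq:rates}. It is attained by $\hat\phi$ for $j=0$ and by $-\hat f$ for $j=1$.
\end{corollary}

\begin{remark}
Take $d=3$, $s=5$ and the Lennard-Jones decay $\alpha=6$. In the general case, the minimax squared error is $n^{-3/4}$ for the potential and $n^{-8/13}$ for the force. Interpolation from Theorem~\ref{thm:potential} would only give $n^{-3/5}$ for the force, so Theorem~\ref{thm:force} is needed. In the isotropic case, the rate for the force is $n^{-8/11}$.
\end{remark}

\begin{remark}
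We do not claim that the upper bounds are sharp for isotropic potentials with $\alpha\leq\alpha_j$, or for an infinite system with $d<\alpha<3d/2$. Our constants also deteriorate quickly as $M$ grows, that is, at low temperature or high activity.
\end{remark}

\section{Proofs}\label{sec:proofs}

We use the following consequence of Assumption~\ref{hyp:main}. For $O\subset W$, given $\omega\setminus O$, the law of $\omega\cap O$ has the same Gibbs form as that of $X$, with $O$ in place of $W$.

\subsection{Proof of Lemma~\ref{lem:pattern}}

The sets $O_k$ lie in $\frac12W$, and each meets a bounded number of the others. We can therefore fix a set $S$ of at least $cn$ sites for which they are disjoint. The function
\[
b(y)=\sum_{k\in S}\big(\br{y-k}^{-\alpha}+\br{y-k-u}^{-\alpha}\big)
\]
satisfies $b\leq C$ and $\int b\leq C\#S$. By \eqref{eq:laplace}, we have $\sum_{y\in\omega}b(y)\leq C\#S$ with probability at least $1-e^{-\#S}$. On this event, at least half of the sites of $S$ satisfy $\Gamma(k)+\Gamma(k+u)\leq K_1$, for a constant $K_1$. For these sites, $\#(\omega\cap O_k)\leq K_2:=(1+r_2)^\alpha K_1$. Define
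\begin{gather*}
S_1=\{k\in S:\#(\omega\cap O_k)\leq K_2\},\qquad \omega_1=\omega\setminus\bigcup_{k\in S_1}O_k,\\
S_2=\{k\in S_1:\Gamma(k,\omega_1)+\Gamma(k+u,\omega_1)\leq K_1\}.
\end{gather*}
Then $\#S_2\geq\#S/2$ on the same event.

Condition on $(S_1,\omega_1)$, which determines $S_2$. The contents of the sets $O_k$, $k\in S_1$, follow the Gibbs law restricted to at most $K_2$ particles in each set. Whatever these contents are, they add at most $CK_2$ to the crowding at any point. Hence there is a constant $K_0$ such that $\Gamma\leq K_0$ on $O_k$ for all $k\in S_2$.

Fix $k\in S_2$ and condition also on the contents of the other sets. Since $\phi\geq-M\br\cdot^{-\alpha}$, every admissible configuration in $O_k$ has Gibbs weight at most $C$, so the normalizing constant is at most $C$. A single particle in $B(k+u,\delta/2)$ is at distance more than $r_1$ from $\omega\setminus O_k$, so its weight is at least $c$. The required pattern thus has conditional probability at least $c$. The number of $k\in S_2$ where it occurs dominates a binomial variable with parameters $(\#S_2,c)$, and Hoeffding's inequality concludes. \qed

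\subsection{Proof of Lemma~\ref{lem:decouple}}

\textbf{Step 1:} we reduce to a lattice system with summable interactions. Let $J_1$ be the set of sites whose cell has at most one particle, let $\omega_1=\omega\setminus\bigcup_{k\in J_1}B_k$, and put
\[
J=\{k\in J_1:\operatorname{dist}(B_k,\omega_1)>r_0,\ \Gamma(k,\omega_1)\leq K_0\}.
\]
For $k\in J$, let $Y_k\in\{\emptyset\}\cup B_k$ be the content of $B_k$. Changing the values of these $Y_k$ does not change $J_1$, $\omega_1$ or $J$. Hence, given $J$ and $\omega\setminus\bigcup_{k\in J}B_k$, the density of $(Y_k)_{k\in J}$ with respect to $\bigotimes_k(\delta_\emptyset+dy)$ is proportional to
\[
\prod_{k\in J}a_k(Y_k)\prod_{\{k,l\}\subset J}e^{-\phi_{kl}} .
\]
Here $\phi_{kl}=\phi(Y_k-Y_l)$, with $\phi_{kl}=0$ if one of the cells is empty. The weight $a_k$ accounts for the activity and for the fixed particles, and $a_k(\emptyset)=1$. The fixed particles are at distance more than $r_0$ from $B_k$ and have bounded crowding there, so $c\leq a_k\leq C$. Moreover $|\phi_{kl}|\leq b_{kl}:=C|k-l|^{-\alpha}$, and $\sum_lb_{kl}\leq C$. \medbreak

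\noindent\textbf{Step 2:} we add the bonds of \cite{ES}. Given $\omega$, open each bond $\{k,l\}\subset J$ independently with probability $1-e^{\phi_{kl}-b_{kl}}$. Also toss an independent fair coin at every site. Let $I$ be the set of $k\in J$ which show heads and belong to no open bond. Let $\cG$ be generated by $J$, the bonds, the coins and $\zeta$.

In the joint density of the $Y_k$ and the bonds, a closed bond contributes the factor $e^{-\phi_{kl}}e^{\phi_{kl}-b_{kl}}=e^{-b_{kl}}$, which is constant. So, for $k\in I$, the variable $Y_k$ enters only through $a_k(Y_k)$. This proves (a). \medbreak

\noindent\textbf{Step 3:} we prove (b). Fix $\omega$ in the event of Lemma~\ref{lem:pattern}, and let $k$ be one of the sites it provides. The cell $B_k$ is empty, $\operatorname{dist}(x_k,B_k)\geq|u|-3\delta/2>r_0$, and all other particles lie outside $B(k,r_2)$. Hence $k\in J$. If $x_k$ lies in a cell, call its site $k'$, so that $k'\neq k$. Let $E_k$ be the event that $k\in I$ and that $k'$, if it exists, shows tails. On $E_k$ we have $x_k\in\zeta$, and
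\[
P(E_k\mid\omega)\geq\tfrac14\exp\Big(-2\sum_lb_{kl}\Big)\geq c .
\]
Each $E_k$ shares a coin with a bounded number of events $E_l$. With any other $E_l$ it shares only the bond $\{k,l\}$, so their conditional covariance is at most the probability that this bond is open, which is at most $2b_{kl}$. Thus $\sum_k1_{E_k}$ has conditional mean at least $cn$ and conditional variance at most $Cn$. Chebyshev's inequality gives (b). \qed

\subsection{Proof of Proposition~\ref{prop:coercive}}

Let $\cX$ be the set of $x\in\zeta\cap\frac12W$ such that $\Gamma(x,\zeta)\leq K_0$ and no other particle of $\zeta$ lies in $B(x,r_1)$. This set is $\cG$-measurable and $r_1$-separated. The cells of $I$ add a bounded amount to the crowding, so $\Gamma(x)\leq K$ on $\cX$ for a constant $K$. It is enough to bound from below the quadratic form
\[
q(H)=\frac1n\sum_{x\in\cX}|T_H(x,\omega\setminus x)|^2 .
\]

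\noindent\textbf{Step 1:} we show that all displacements are represented. Let
\[
\mathcal N(v)=\#\{(x,k)\in\cX\times I:x-v\in B_k\}.
\]
Apply Lemma~\ref{lem:decouple}(b) to each point $u$ of a $\delta/2$-net of $\mathcal A$. The conclusions hold together on an event $\mathcal E$ of probability at least $1-CR^d/n$, which tends to $1$. The resulting particles $x_k$ belong to $\cX$ and satisfy $\pi(x_k,\omega\setminus x_k)=1$. Also $x_k-v\in B_k$ whenever $|v-u|\leq\delta/2$. Therefore, on $\mathcal E$,
\begin{equation}\label{eq:cover}
\inf_{v\in\mathcal A}\mathcal N(v)\geq cn,\qquad \#\{x\in\cX:\pi(x,\omega\setminus x)=1\}\geq cn .
\end{equation}

\noindent\textbf{Step 2:} we bound the conditional mean of $q$. In this step, expectations are conditional on $\cG$. Fix $x\in\cX$, and let $G_k=G(x-Y_k)$ for $k\in I$, with $G_k=0$ if $Y_k=\emptyset$. Since $Y_k=\emptyset$ with probability at least $c$, the Cauchy--Schwarz inequality gives
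\[
\E|G_k-\E G_k|^2\geq c\,\E|G_k|^2 .
\]
At most one cell $B_l$, $l\in I$, meets $B(x,r_1)$. If there is one, then
\[
T_H=\chi_lS+G_l,\qquad S=t+\sum_{y\in(\zeta\setminus x)\cap W}G(x-y)+\sum_{k\in I\setminus\{l\}}G_k ,
\]
where $\chi_l=\chi(x-Y_l)$, with $\chi_l=1$ if $Y_l=\emptyset$. On the event $\{Y_l=\emptyset\}$, which is independent of $S$, we have $T_H=S$. Hence, by independence,
\[
\E|T_H|^2\geq c\,\E|S|^2\geq c\sum_{k\neq l}\E|G_k|^2 .
\]
In addition, $\E|G_l|^2\leq2\E|T_H|^2+2\E|S|^2\leq C\E|T_H|^2$. If there is no such cell, then $T_H=S$ with the sum taken over all of $I$. In both cases,
\[
\E|T_H|^2\geq c\sum_{k\in I}\E|G_k|^2\geq c\sum_{k\in I}\int_{B_k}|G(x-y)|^2\,dy .
\]
Summing over $x$ gives $\E[q(H)\mid\cG]\geq\frac cn\int|G|^2\mathcal N$. Recall that $G$ vanishes on $B(0,r_0+3\delta)$ and that $p_j\geq1$ outside $B(0,R)$. By \eqref{eq:cover}, on $\mathcal E$,
\begin{equation}\label{eq:mean}
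\E[q(H)\mid\cG]+\pen_j(G)\geq c\,\|G\|_j^2\qquad\text{for all }H=(t,G)\in\cH_j .
\end{equation}

\noindent\textbf{Step 3:} we control the fluctuations of $q$. Let $\tau_x$ be the operator $H\mapsto T_H(x,\omega\setminus x)$ and let $\mathbf Q=\sum_{x\in\cX}\tau_x^*\tau_x$, so that $\mathbf Q/n$ represents $q$. For $k\in I$, let $\mathbf Q_k$ be the same operator computed after emptying $B_k$. The Efron--Stein inequality, applied conditionally on $\cG$ to each matrix entry, gives
\[
\E\big\|\mathbf Q-\E[\mathbf Q\mid\cG]\big\|_\HS^2\leq\E\sum_{k\in I}\|\mathbf Q-\mathbf Q_k\|_\HS^2 .
\]
Suppose that $Y_k=y\neq\emptyset$, and let $\tau_x'$ be the operator obtained from $\tau_x$ by removing $y$. Then
\[
\mathbf Q-\mathbf Q_k=\sum_{x\in\cX}\Big((\tau_x-\tau_x')^*\tau_x+(\tau_x')^*(\tau_x-\tau_x')\Big).
\]
By \eqref{eq:tau}, $\|\tau_x\|_\HS^2+\|\tau_x'\|_\HS^2\leq C\Sigma_0(x)$. The number of $x\in\cX$ with $|x-y|\leq r_1$ is bounded, and their contribution has norm at most $C\Sigma_0(k)$. For the other $x$, \eqref{eq:add} shows that $(\tau_x-\tau_x')H$ equals $G(x-y)$ times a factor in $[0,1]$. Their contribution is bounded by \eqref{eq:sampling} with $F=C\Sigma_0^{1/2}$. Altogether,
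\[
\|\mathbf Q-\mathbf Q_k\|_\HS^2\leq C\Sigma_0(k)^2+C\int e_0(x-k)\Gamma(x)^2\Sigma_0(x)\,dx .
\]
By \eqref{eq:moments}, the right-hand side has expectation at most $CN_0^2$ for each of the at most $Cn$ sites. Thus $Z=\|\mathbf Q-\E[\mathbf Q\mid\cG]\|_\HS/n$ satisfies
\[
\E[Z^2]\leq CN_0^2/n .
\]
This tends to $0$ by \eqref{eq:rates}, because $s>D/2$ and $\alpha>d$. By \eqref{eq:mean}, on $\mathcal E$,
\begin{equation}\label{eq:almost}
c\,\|G\|_j^2\leq q(H)+\pen_j(G)+Z\|H\|_j^2 .
\end{equation}

\noindent\textbf{Step 4:} we recover the intercept. We have $t\pi=T_H-T_G$. By \eqref{eq:cover} and \eqref{eq:tau}, on $\mathcal E$,
\[
t^2\leq Cq(H)+CAN_0\|G\|_j^2,\qquad A=\frac1{nN_0}\sum_{x\in X}\Sigma_0(x),
\]
and $\E A\leq C$. Since $N_0\geq1$, combining this with \eqref{eq:almost} gives
\[
\|H\|_j^2\leq C(1+A)\big(q(H)+\pen_j(G)+Z\|H\|_j^2\big).
\]
For $n\geq C_\eta$, with probability at least $1-\eta$, the event $\mathcal E$ holds, $A\leq C/\eta$ and $C(1+A)Z\leq\frac12$. The last term can then be absorbed in the left-hand side. \qed

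\subsection{Proof of Theorem~\ref{thm:lower}}

\textbf{Step 1:} we construct a hypercube of potentials. Let $\gamma>0$ be a small constant. In the general case, consider the cubes $Q_m$ contained in $\{u_1>r_1\}$ with $\nu(m)\geq1$. Divide each of them into cubes of side $h_m=1/\lceil\nu(m)^{2/(2s+d)}\rceil$. In each small cube, place a rescaled copy of a fixed smooth nonnegative bump, with height $\gamma\br m^{-\alpha}h_m^s$, and add its reflection through the origin. We obtain even functions $\psi_l\geq0$ with disjoint supports in $\Omega$. Those attached to $Q_m$ satisfy $\|\nabla^i\psi_l\|_{L^2}^2\asymp\gamma^2h_m^{-2i}/n$ for $i\in\{0,1\}$. Since $h_m^{-d-2j}\asymp e_j(m)$, and the sum of $e_j(m)$ over the selected cubes is of order $N_j$,
\begin{equation}\label{eq:bumps}
\|\psi_l\|_{L^1}+\|\psi_l\|_{L^2}\leq\frac{C\gamma}{\sqrt n},\qquad
\Lambda:=\sum_l\|\nabla^j\psi_l\|_{L^2}^2\geq c\gamma^2\eps_j^2 .
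\end{equation}
In the isotropic case, divide $\{r_1<|u|<r_1+1\}$ into shells of width $h=1/\lceil n^{1/(2s+1)}\rceil$ and use radial bumps of height $\gamma h^s$. Then \eqref{eq:bumps} holds again, because $\alpha>\alpha_j$.

For a binary vector $\sigma$, let $\phi_\sigma=\sum_l\sigma_l\psi_l$, and take $z=1$. We have $0\leq\phi_\sigma\leq\bar\phi:=C\gamma\br\cdot^{-\alpha}$. For $\gamma$ small enough, $\phi_\sigma\in\cF$, $\int\bar\phi\leq\frac14$ and $\bar\phi*\bar\phi\leq\bar\phi/2$. For a cube $V\supset W$, let $P^V_\sigma$ be the Gibbs law \eqref{eq:gibbs} in $V$. Its correlation functions are at most $1$ by \eqref{eq:GNZ}, so $P_\sigma^W\in\cP_{\rm free}$. We use two known facts about a nonnegative potential $\phi$ at activity $1$ with $\int(1-e^{-\phi})\leq\frac14$.
\begin{itemize}
\item As $V\uparrow\R^d$, the finite-volume laws converge on local events to a stationary Gibbs measure \cite[Section 4.2]{Ruelle69}. For $\phi_\sigma$, this limit belongs to $\cP_{\rm stat}$.
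\item The finite-volume laws satisfy the Poincar\'e inequality of \cite{Wu}, whose constant is $(1-\int(1-e^{-\phi}))^{-1}$. In particular,
\begin{equation}\label{eq:poincare}
\Var F\leq2\,\E\int_V|F(\omega\cup x)-F(\omega)|^2\,dx .
\end{equation}
\end{itemize}

\noindent\textbf{Step 2:} we compare neighboring vertices. Suppose that $\sigma_l=0$, and write $\psi=\psi_l$. For $t\in[0,1]$, let $P_t$ be the Gibbs law in $V$ with potential $\phi_\sigma+t\psi$. Split $\sum_{\{x,y\}\subset\omega}\psi(x-y)$ as $\Psi_{\rm near}+\Psi_{\rm far}$, where $\Psi_{\rm far}$ collects the pairs with both particles outside $2W$. For an event $E$ depending only on $X$,
\begin{equation}\label{eq:derivative}
\frac d{dt}P_t(E)=-\Cov_t(1_E,\Psi_{\rm near})-\Cov_t(1_E,\Psi_{\rm far}).
\end{equation}
Adding a particle at $x$ changes $\Psi_{\rm near}$ by at most $\sum_{y\in\omega}\psi(x-y)$, and only if $x\in3W$. By \eqref{eq:poincare} and \eqref{eq:bumps},
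\[
\Var_t\Psi_{\rm near}\leq Cn\big(\|\psi\|_{L^2}^2+\|\psi\|_{L^1}^2\big)\leq C\gamma^2 .
\]
The first covariance in \eqref{eq:derivative} is thus at most $C\gamma$ in absolute value. The second vanishes if $V=W$.

For general $V$, let $P_{t,a}$ be proportional to $e^{-a\Psi_{\rm far}}P_t$, with $a>0$. We couple $P_t$ and $P_{t,a}$ through birth and death dynamics, as in \cite{SS}. Particles are proposed according to a unit Poisson process on $V\times\R$. Each carries a unit exponential lifetime and a uniform mark. Each of the two systems accepts a proposal if the mark is below the exponential of minus its insertion energy in that system. There are arbitrarily early times at which no proposal is alive, so this defines a stationary pair $(\omega,\omega')$. Its marginals are $P_t$ and $P_{t,a}$ by detailed balance.

By Mecke's formula, the intensity $w(x)\leq1$ of the symmetric difference $\omega\triangle\omega'$ is the mean absolute difference of the two acceptance probabilities at $x$. The function $e^{-r}$ is $1$-Lipschitz for $r\geq0$, and $\omega'$ has intensity at most $1$. Therefore
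\[
w\leq\bar\phi*w+a\|\psi\|_{L^1}1_{(2W)^c}.
\]
We iterate this inequality and use $\sum_{k\geq1}\bar\phi^{*k}\leq2\bar\phi$ to get $w\leq Ca\|\psi\|_{L^1}L^{d-\alpha}$ on $W$. Hence
\[
|P_{t,a}(E)-P_t(E)|\leq\int_Ww\leq Ca\gamma\,n^{3/2-\alpha/d}.
\]
Dividing by $a$ and letting $a\to0$ gives $|\Cov_t(1_E,\Psi_{\rm far})|\leq C\gamma$ when $\alpha\geq3d/2$.

We now integrate \eqref{eq:derivative} over $t$. We take $V=W$ for $\cP_{\rm free}$, and let $V\uparrow\R^d$ for $\cP_{\rm stat}$. For $\gamma$ small enough, the laws of $X$ at two neighboring vertices are at total variation distance at most $\frac12$. \medbreak

\noindent\textbf{Step 3:} we conclude with Assouad's argument \cite{Tsybakov}. Let $\hat\sigma_l\in\{0,1\}$ minimize the $L^2$ distance between $\hat g$ and $\hat\sigma_l\nabla^j\psi_l$ on the support of $\psi_l$. By the triangle inequality,
\[
4\|\hat g-\nabla^j\phi_\sigma\|^2_{L^2(\Omega)}\geq\Xi:=\sum_l\|\nabla^j\psi_l\|_{L^2}^2\,1_{\hat\sigma_l\neq\sigma_l}.
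\]
If $\sigma$ is uniformly distributed, Step 2 shows that each $\hat\sigma_l$ is wrong with probability at least $\frac14$. So $\E_\sigma\Xi\geq\Lambda/4$ for some $\sigma$. Since $\Xi\leq\Lambda$, this implies $P_\sigma(\Xi\geq\Lambda/8)\geq\frac18$, and \eqref{eq:bumps} finishes the proof. \qed

\end{document}
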